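\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof.\ }}{\hfill$\Box$\medskip}

\title{Dominating Sets in Higher-Dimensional Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matheson and Tarjan proved that an $n$-vertex triangulated disc can be dominated by $n/3$ vertices, and conjectured that $n/4$ suffice for large triangulations of the sphere. The numbers $1/3$ and $1/4$ are the Tuza constants $c_2$ and $c_3$ for hypergraph transversals. We prove the analogue of their conjecture in every dimension $d\ge5$: a closed $d$-dimensional pseudomanifold with $n$ vertices has a dominating set of size at most $c_{d+1}n$, and this constant is best possible.
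\end{abstract}

\section{Introduction}

A set $D$ of vertices {\em dominates} a set $W$ if each vertex of $W$ belongs to $D$ or has a neighbor in $D$. The {\em domination number} $\gamma(K)$ of a simplicial complex $K$ is the least size of a set that dominates all vertices of the graph of $K$. Matheson and Tarjan~\cite{MT} came to this parameter from multigrid computations on unstructured meshes. They proved the sharp bound $\gamma\le n/3$ for triangulated discs with $n$ vertices, and predicted that the constant drops when there is no boundary.

\begin{conjecture}{\rm\cite{MT}}\label{conj}
Every sufficiently large triangulation of the $2$-sphere with $n$ vertices has domination number at most $n/4$.
\end{conjecture}

King and Pelsmajer~\cite{KP} verified this for maximum degree $6$, and Liu and Pelsmajer~\cite{LP} extended their method to other surfaces. For general plane triangulations, \v{S}pacapan~\cite{Sp} obtained $17n/53$, and Christiansen, Rotenberg, and Rutschmann~\cite{CRR} obtained $2n/7$. The bound $n/3$ was carried over to other closed surfaces in~\cite{HKN,PZ,FM}. All of this work is two-dimensional.

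To see what the conjecture should say in dimension $d$, consider its extremal examples. {\em Stacking} a vertex on a facet means joining a new vertex to all vertices of that facet and subdividing the facet accordingly. A dominating set must contain the new vertex or meet the old facet, so stacking turns domination into a transversal problem. For a hypergraph $H$, let $n(H)$ and $m(H)$ be the numbers of vertices and edges, and let $\tau(H)$ be the least size of a {\em transversal}, a set that meets every edge. The $k$th {\em Tuza constant} is
\[
c_k=\sup\frac{\tau(H)}{n(H)+m(H)},
\]
taken over all nonempty $k$-uniform hypergraphs. It is known that $c_2=1/3$, $c_3=1/4$, and $c_4=2/9$ \cite{Tuza,CM,LC}, and Alon~\cite{Alon} proved that $c_k=(1+o(1))(\ln k)/k$. See~\cite{LW} for further bounds.

A short covering argument gives $\gamma\le c_dn$ for every pure $d$-dimensional complex, and this cannot be improved when a boundary is allowed (Proposition~\ref{P:boundary}). That is the $d$-dimensional form of the bound $n/3$. The $d$-dimensional form of Conjecture~\ref{conj} is therefore that, in the absence of a boundary, $c_d$ may be replaced by the strictly smaller constant $c_{d+1}$. Our main result proves this for every $d\ge5$, with no exceptional complexes.

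\begin{theorem}\label{T:main}
Let $d\ge5$. Every closed $d$-dimensional pseudomanifold with $n$ vertices, and in particular every triangulation of a closed $d$-manifold, has a dominating set of size at most $c_{d+1}n$. For every $\varepsilon>0$ there are arbitrarily large closed $d$-dimensional pseudomanifolds with domination number at least $(c_{d+1}-\varepsilon)n$.
\end{theorem}

The proof does not require the value of $c_{d+1}$. It also gives a bound in every dimension. Call a facet of a $d$-dimensional complex {\em bare} if it is not contained in a clique with $d+2$ vertices.

\begin{theorem}\label{T:all}
Let $d\ge2$ and $k=d+1$. Let $K$ be a pure $d$-dimensional complex with $n$ vertices in which every $(d-1)$-dimensional face lies in at least two facets. If $t$ is the maximum number of pairwise disjoint bare facets, then
\[
\gamma(K)\le c_kn+\max\{0,\,1-kc_k\}\,t .
\]
In particular, $\gamma(K)\le\max\{c_k,1/k\}\,n$.
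\end{theorem}

The last constant is best possible for every $d\ge2$. However, for $d\le4$ the examples that force $1/k$ are small, and we do not determine the constant for large triangulations in those dimensions. In particular, we do not prove Conjecture~\ref{conj}.

Sections~\ref{S:defs} and~\ref{S:proof} contain the proofs of both theorems, after an outline in Section~\ref{S:sketch}. Section~\ref{S:extend} treats boundaries and low dimensions, and shows that the largest domination ratio of a simplicial polytope is $(1+o(1))(\ln d)/d$.

\section{Sketch of the proof}\label{S:sketch}

Let $k=d+1$. A face $\sigma$ that is not a facet lies in the intersection of two adjacent facets. The union of those facets has $k+1$ vertices, and any one of them dominates $\sigma$. Call this union the {\em block} of $\sigma$.

Suppose that we could partition the vertices into such faces, and find in each part a vertex that lies in no other part's block. Deleting these vertices from the blocks would leave a $k$-uniform hypergraph $H$ with $n(H)+m(H)\le n$. A transversal of $H$ would be a dominating set of size at most $c_kn$.

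The required vertices exist if the partition has as few parts as possible, since a part without such a vertex could be distributed among the other parts. The price is that we must allow bare facets as parts, and these have no blocks.

We therefore also minimize the number of bare parts. Draw an arc from one part to another if the block of the first meets the second. The parts that cannot reach a bare part are handled by the hypergraph. By shifting vertices along directed paths, we show that each remaining part that is not bare has exactly $k-1$ vertices. The remaining parts are so large that they can be dominated directly, along a spanning forest, using one vertex in $k$. This is good enough when $c_k\ge1/k$, which holds for $k\ge6$.

Several ingredients have familiar sources. Transversals are a standard tool in domination. A vertex that cannot be moved to another class plays the role of a $b$-vertex in graph coloring~\cite{IM}, and shifting along a path of classes is used in proofs of the Hajnal--Szemer\'edi theorem~\cite{KK}.

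\section{Definitions and preliminaries}\label{S:defs}

All complexes are finite and simplicial, and faces are regarded as vertex sets. Throughout, $k=d+1\ge3$. A complex is {\em pure} of dimension $d$ if all its maximal faces, the {\em facets}, have $k$ vertices. A {\em ridge} is a face with $k-1$ vertices, and two facets are {\em adjacent} if they share a ridge. A {\em pseudomanifold} is a pure complex in which every ridge lies in at most two facets and any two facets are joined by a sequence of adjacent facets. It is {\em closed} if every ridge lies in exactly two facets. Cliques are always cliques in the graph of the complex, and need not be faces.

We begin with two facts about Tuza constants. The lower bounds in the first are known; we include the examples for completeness.

\begin{lemma}\label{L:lower}
We have $c_k\ge1/k$ for $k\ge6$, and $c_k\ge(k-2)/(k-1)^2$ for $k\ge3$.
\end{lemma}

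\begin{proof}
Take disjoint sets $X,Y,Z$ with $|X|=|Y|=\lfloor k/2\rfloor$ and $|Z|=\lceil k/2\rceil$. Form the edges $X\cup Z$, $Y\cup Z$, and $X\cup Y$, adding a new vertex to the last edge if $k$ is odd. No vertex lies in all three, so $c_k\ge2/(\lceil3k/2\rceil+3)$. For $k\ge6$ this is at least $1/k$, which exceeds $(k-2)/(k-1)^2$. For $k=4$ it equals $2/9$, as required.

For $k=3$, a single edge gives $c_3\ge1/4$. For $k=5$, take as vertices the ten triples
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246,
\]
and for each $i\in\{1,\ldots,6\}$ form an edge from the five triples that contain $i$. No two of the triples are disjoint, so no two of them meet all six edges. Hence $c_5\ge3/16$.
\end{proof}

Call a $k$-uniform hypergraph {\em thin} if, for $1\le j\le k-1$, no set of $k-j$ vertices lies in more than $j$ edges.

\begin{lemma}\label{L:thin}
The supremum that defines $c_k$ is unchanged if it is restricted to thin hypergraphs. Moreover, $c_k<c_{k-1}$.
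\end{lemma}

\begin{proof}
Suppose that a set $Q$ of size $k-j$ lies in $j+1$ edges. Replace these edges by one edge consisting of $Q$ and $j$ new vertices. This leaves $n(H)+m(H)$ unchanged. It does not decrease $\tau$, since a new vertex in a transversal can be exchanged for a vertex of $Q$. The number of edges decreases, so repeating the operation leads to a thin hypergraph.

Now let $H$ be thin, with $n$ vertices and $m$ edges. Each vertex lies in at most $k-1$ edges, so $m<n$, and each vertex shares an edge with at most $(k-1)^2$ others. Choose greedily a set $I$ of at least $n/k^2$ vertices, no two in a common edge. Delete $I$, and remove an arbitrary vertex from each edge that missed $I$. The result is $(k-1)$-uniform and has transversal number at least $\tau(H)$. Thus
\[
\tau(H)\le c_{k-1}\Bigl(n+m-\frac n{k^2}\Bigr)\le\Bigl(1-\frac1{2k^2}\Bigr)c_{k-1}(n+m),
\]
which proves the second statement.
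\end{proof}

For the rest of this section, $K$ is a complex as in Theorem~\ref{T:all}. A {\em cell} is a nonempty set that is a face of $K$ or a subset of a clique with $k+1$ vertices. Every cell is a clique, and every nonempty subset of a cell is a cell. A cell is {\em bare} if it is a bare facet.

\begin{lemma}\label{L:block}
Every cell $\sigma$ that is not bare is contained in a set $B(\sigma)$ of $k+1$ vertices such that
\begin{enumerate}
\item[(a)] each vertex of $B(\sigma)$ dominates $\sigma$, and
\item[(b)] every nonempty clique contained in $B(\sigma)$ is a cell.
\end{enumerate}
If $|\sigma|\ge k$, then $B(\sigma)$ is a clique.
\end{lemma}

\begin{proof}
If $\sigma$ lies in a clique with $k+1$ vertices, let $B(\sigma)$ be that clique. Otherwise $\sigma$ is a face, and it is not a facet because it is not bare. Choose a ridge $F\supseteq\sigma$ and distinct facets $F\cup\{y\}$ and $F\cup\{z\}$, and let $B(\sigma)=F\cup\{y,z\}$. Then (a) holds. The vertices $y$ and $z$ are nonadjacent, as otherwise $B(\sigma)$ would be a clique. So every clique in $B(\sigma)$ lies in one of the two facets, which gives (b).
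\end{proof}

Fix such a set $B(\sigma)$ for each cell that is not bare, and call it the {\em block} of $\sigma$. Bare cells have no block.

Since single vertices are cells, the vertex set can be partitioned into cells. Choose such a partition $\mathcal P$ with as few cells as possible and, subject to this, with as few bare cells as possible.

\begin{lemma}\label{L:free}
Every $\sigma\in\mathcal P$ contains a vertex $p(\sigma)$ that lies in the block of no other member of $\mathcal P$.
\end{lemma}

\begin{proof}
Otherwise, assign each vertex of $\sigma$ to another member of $\mathcal P$ whose block contains it. Consider a member $\rho$ together with the vertices assigned to it. These vertices are pairwise adjacent because they lie in $\sigma$, and they are adjacent to all of $\rho$ by Lemma~\ref{L:block}(a). So the enlarged set is a clique in $B(\rho)$, and it is a cell by Lemma~\ref{L:block}(b). We obtain a partition into $|\mathcal P|-1$ cells, a contradiction.
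\end{proof}

Define a digraph on $\mathcal P$, with an arc from $\sigma$ to $\rho\ne\sigma$ if $\sigma$ is not bare and $B(\sigma)\cap\rho\ne\emptyset$. Let $\mathcal U$ consist of the bare members of $\mathcal P$ and all members from which a bare member can be reached by a directed path. Let $\mathcal S=\mathcal P-\mathcal U$.

\begin{lemma}\label{L:shift}
Every member of $\mathcal U$ that is not bare has exactly $k-1$ vertices.
\end{lemma}

\begin{proof}
Let $\sigma_0,\sigma_1,\ldots,\sigma_r$ be a directed path with $r\ge1$ and $\sigma_r$ bare. For $1\le i\le r$, choose $v_i\in B(\sigma_{i-1})\cap\sigma_i$. Move each $v_i$ back one step, by setting
\[
\sigma_0'=\sigma_0\cup\{v_1\},\qquad
\sigma_i'=(\sigma_i-\{v_i\})\cup\{v_{i+1}\}\quad(0<i<r),\qquad
\sigma_r'=\sigma_r-\{v_r\}.
\]
For $i<r$, the set $\sigma_i'$ is a clique in $B(\sigma_i)$ and hence a cell. The set $\sigma_r'$ is a ridge. So we have a new partition with the same number of cells.

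The cell $\sigma_r'$ is not bare. Nor is $\sigma_i'$ bare for $0<i<r$: it has the same size as $\sigma_i$, and if this size is $k$, then it lies in the clique $B(\sigma_i)$. By the choice of $\mathcal P$, the cell $\sigma_0'$ must be bare. Therefore $|\sigma_0|=k-1$.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:all}}\label{S:proof}

We first prove Theorem~\ref{T:all}, keeping the notation above. Write $c=c_k$ and $\delta=\max\{0,1-kc\}$. Let $S$ and $U$ be the unions of the cells in $\mathcal S$ and $\mathcal U$, so that $|S|+|U|=n$.

\begin{lemma}\label{L:S}
The set $S$ can be dominated by at most $c|S|$ vertices.
\end{lemma}

\begin{proof}
We may assume that $\mathcal S\ne\emptyset$. No member of $\mathcal S$ is bare, and no arc goes from $\mathcal S$ to $\mathcal U$. Hence $B(\sigma)\subseteq S$ for every $\sigma\in\mathcal S$.

Let $H$ have vertex set $S-\{p(\sigma):\sigma\in\mathcal S\}$ and edges $B(\sigma)-\{p(\sigma)\}$ for $\sigma\in\mathcal S$. By Lemma~\ref{L:free}, each edge is contained in this vertex set. Thus $H$ is a $k$-uniform hypergraph with $n(H)=|S|-|\mathcal S|$ and $m(H)\le|\mathcal S|$, so it has a transversal of size at most $c|S|$. This transversal meets the block of every member of $\mathcal S$, and it dominates $S$ by Lemma~\ref{L:block}(a).
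\end{proof}

\begin{lemma}\label{L:U}
The set $U$ can be dominated by at most $c|U|+\delta t$ vertices.
\end{lemma}

\begin{proof}
For each $\sigma\in\mathcal U$ that is not bare, let its {\em parent} be the next cell on a shortest directed path from $\sigma$ to a bare cell. This makes $\mathcal U$ a rooted forest whose roots are the bare cells, so there are at most $t$ roots. For each non-root $\sigma$, choose a vertex $a(\sigma)$ that lies in both $B(\sigma)$ and the parent of $\sigma$.

While the forest has an edge, take a cell $\pi$ that has at least one child and no grandchild. Let $A$ be the set of vertices $a(\sigma)$ over the children $\sigma$ of $\pi$. Put $A$ into the dominating set, and delete $\pi$ and its children from the forest. The set $A$ dominates the children by Lemma~\ref{L:block}(a), and it dominates $\pi$ because it is a nonempty subset of that clique.

Let $j=|A|$, and let $N$ be the number of vertices in the cells deleted at this step. Since $p(\pi)\notin A$, we have $j\le|\pi|-1$. There are at least $j$ children, so Lemma~\ref{L:shift} gives $N\ge|\pi|+j(k-1)$.

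If $\pi$ is not a root, then $|\pi|=k-1$ and $j\le k-2$. By Lemma~\ref{L:lower},
\[
\frac jN\le\frac{j}{(j+1)(k-1)}\le\frac{k-2}{(k-1)^2}\le c .
\]
If $\pi$ is a root, then $|\pi|=k$ and $j\le k-1$, and
\[
j-cN\le j\bigl(1-c(k-1)\bigr)-ck .
\]
The right side is negative when $c(k-1)\ge1$. Otherwise it is at most $(k-1)-c(k-1)^2-ck$, which is at most $1-ck$ by Lemma~\ref{L:lower}. In either case $j\le cN+\delta$.

A cell is never left behind when its parent is deleted. So when no edge remains, every remaining cell is a root. Dominate each of these by one of its own vertices, and note that $1\le ck+\delta$.

Each step has used at most $c$ times the number of vertices it removed, plus $\delta$ if it removed a root. Summing over the steps proves the lemma.
\end{proof}

Lemmas~\ref{L:S} and~\ref{L:U} give $\gamma(K)\le cn+\delta t$. Since $t\le n/k$, this is at most $\max\{c,1/k\}\,n$, and Theorem~\ref{T:all} is proved. If $d\ge5$, then $c\ge1/k$ by Lemma~\ref{L:lower}, so we also have the upper bound in Theorem~\ref{T:main}.

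For the lower bound, we show that many copies of a thin hypergraph can be placed in a closed pseudomanifold using few additional vertices.

Given disjoint sets $\varphi=\{a_1,\ldots,a_k\}$ and $\psi=\{b_1,\ldots,b_k\}$, let $X(\varphi,\psi)$ be the family of the $2^k$ sets that contain exactly one vertex of each pair $\{a_i,b_i\}$. These are the facets of a cross-polytope. Each ridge lies in two of them, and their adjacency graph is the $k$-cube.

\begin{lemma}\label{L:embed}
Let $k\ge4$, and let $H$ be a fixed thin $k$-uniform hypergraph with no isolated vertices. For every $N\ge1$ there is a closed $(k-1)$-dimensional pseudomanifold with $N\cdot n(H)+O(\sqrt N)$ vertices whose facets include the edges of $N$ disjoint copies of $H$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_m$ be the edges of $H$. The cyclic $k$-polytope with $M$ vertices has $\Theta(M^{\lfloor k/2\rfloor})$ facets~\cite{Z}. Since $k\ge4$, we may take disjoint simplicial spheres $S_1,\ldots,S_m$ of dimension $k-1$, each with $O(\sqrt N)$ vertices and at least $N+2$ facets.

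For $1\le i<m$, remove a facet $\varphi$ from $S_i$ and a facet $\psi$ from $S_{i+1}$, and insert the other members of $X(\varphi,\psi)$. The result is a single sphere, in which each $S_i$ retains $N$ facets $\varphi_{i,1},\ldots,\varphi_{i,N}$.

Now take $N$ disjoint copies of $H$ on new vertices, and let $e_{i,s}$ be the copy of $e_i$ in the $s$th of them. For all $i$ and $s$, replace the facet $\varphi_{i,s}$ by the other members of $X(\varphi_{i,s},e_{i,s})$. In particular, $e_{i,s}$ becomes a facet.

We check that every ridge lies in exactly two facets.
\begin{itemize}
\item For a ridge with only old vertices, each facet containing it is either retained or replaced by exactly one new facet containing it.
\item A ridge with both old and new vertices occurs in only one family $X(\varphi_{i,s},e_{i,s})$, since an old vertex determines $i$ and a new vertex determines $s$. It lies in two members of that family, and neither is $\varphi_{i,s}$.
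\item A ridge with only new vertices lies in just one edge $e_{i,s}$, because no two edges of a thin hypergraph share $k-1$ vertices. So it too lies in two members of one family, neither of which is $\varphi_{i,s}$.
\end{itemize}
Finally, a cube with one vertex removed is connected. Thus each replacement preserves the connectivity of the adjacency graph of the facets.
\end{proof}

Let $d\ge3$ and $\varepsilon>0$. By Lemma~\ref{L:thin}, there is a thin $k$-uniform hypergraph $H$ with
\[
\tau(H)\ge(c_k-\varepsilon/2)\bigl(n(H)+m(H)\bigr),
\]
and we may assume that it has no isolated vertices. Apply Lemma~\ref{L:embed}, and stack a vertex $u_e$ on every edge $e$ of every copy of $H$. This yields a closed pseudomanifold with
\[
n=N\bigl(n(H)+m(H)\bigr)+O(\sqrt N)
\]
vertices, in which the neighborhood of $u_e$ is exactly $e$.

In any dominating set, replace each $u_e$ that occurs by a vertex of $e$. The resulting set meets every edge of every copy of $H$. Hence $\gamma\ge N\tau(H)$, which is at least $(c_k-\varepsilon)n$ for large $N$. This completes the proof of Theorem~\ref{T:main}. \hfill$\Box$

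\section{Extensions of Theorem~\ref{T:main}}\label{S:extend}

We first justify the comparison with the bound for discs. The upper bound below is the standard argument with a minimal cover by cliques.

\begin{proposition}\label{P:boundary}
For $d\ge2$, every pure $d$-dimensional complex with $n$ vertices has $\gamma\le c_dn$. For $d\ge4$, the constant cannot be improved for large pseudomanifolds with boundary.
\end{proposition}

\begin{proof}
Take a minimal family of facets that covers the vertices. Each member has a vertex lying in no other member. Deleting one such vertex from each member leaves a $d$-uniform hypergraph $H$ with $n(H)+m(H)\le n$, and every transversal of $H$ is a dominating set.

For the second statement, apply Lemma~\ref{L:embed} to a thin $d$-uniform hypergraph whose ratio is close to $c_d$, and form the cone over the resulting complex. For each edge $e$ of each copy, add a new vertex $u_e$ and the facet $e\cup\{u_e\}$. This is a $d$-dimensional pseudomanifold with boundary, and the count at the end of Section~\ref{S:proof} applies.
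\end{proof}

Thus for $d\ge5$ the sharp constant is $c_d$ with a boundary and $c_{d+1}$ without one, and these differ by Lemma~\ref{L:thin}.

The examples given by Lemma~\ref{L:embed} need not be manifolds. Nevertheless, the bound of Theorem~\ref{T:main} is asymptotically sharp in $d$ even for boundaries of convex polytopes. In particular, the constant $1/(d+2)$, which one might guess from the planar case, has the wrong order of magnitude.

\begin{theorem}\label{T:polytope}
For $d\ge3$, let $\mu_d$ be the limit superior of $\gamma/n$ over boundaries of simplicial $(d+1)$-polytopes with $n\to\infty$ vertices. Then
\[
\tfrac12\,c_{\lfloor(d+1)/2\rfloor}\le\mu_d\le\max\Bigl\{c_{d+1},\frac1{d+1}\Bigr\}.
\]
Consequently, $\mu_d=(1+o(1))(\ln d)/d$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{T:all}. Let $j=\lfloor k/2\rfloor$, and let $H$ be a $j$-uniform hypergraph on $\{1,\ldots,h\}$ whose ratio is close to $c_j$. By taking disjoint copies, we may make $h$ as large as we wish.

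Consider the cyclic $k$-polytope with vertices $0,1,\ldots,2h$ in their natural order. For an edge $e$ of $H$, let $F_e=\bigcup_{i\in e}\{2i-1,2i\}$. By Gale's evenness condition~\cite{Z}, the set $F_e$ is a facet if $k$ is even, and $F_e\cup\{0\}$ is a facet if $k$ is odd. In the even case, stack a vertex $u_e$ on $F_e$. In the odd case, stack a vertex $w_e$ on $F_e\cup\{0\}$, and then stack $u_e$ on the new facet $F_e\cup\{w_e\}$. Stacking preserves the class of simplicial polytopes, and the final polytope has at most $2(h+m(H))+1$ vertices.

A dominating set must contain $u_e$, $w_e$, or a vertex of $F_e$. Map $2i-1$ and $2i$ to $i$, and map $u_e$ and $w_e$ to any vertex of $e$. This turns a dominating set into a transversal of $H$, so $\gamma\ge\tau(H)$ and the lower bound follows. The last statement is then a consequence of Alon's estimate for $c_k$.
\end{proof}

We close with the dimensions not covered by Theorem~\ref{T:main}. The boundary of the $k$-dimensional cross-polytope has $2k$ vertices and domination number $2$. Together with the construction in Section~\ref{S:proof}, this shows that the constant $\max\{c_k,1/k\}$ in Theorem~\ref{T:all} is best possible for every $d\ge2$. For $d=2$ and $d=3$, the finer form of that theorem reads as follows.

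\begin{corollary}
Let $t$ be the maximum number of pairwise disjoint bare facets. Every $n$-vertex triangulation of a closed surface has $\gamma\le(n+t)/4$, and every $n$-vertex triangulation of a closed $3$-manifold has $\gamma\le(2n+t)/9$.
\end{corollary}

We expect that the term involving $t$ is unnecessary for large triangulations.

\begin{conjecture}
For $d\in\{2,3,4\}$, every closed $d$-dimensional pseudomanifold with $n$ vertices has domination number at most $(c_{d+1}+o(1))n$.
\end{conjecture}

The case $d=2$ contains the asymptotic form of Conjecture~\ref{conj} on all surfaces at once. For $d=3$, the constant $c_4=2/9$ would be best possible already for spheres.

\begin{proposition}
For every $N\ge1$ there is a triangulation of the $3$-sphere with $9N$ vertices and domination number at least $2N$.
\end{proposition}

\begin{proof}
The cyclic $4$-polytope on $\{1,\ldots,6\}$ has nine facets, among them $1234$, $3456$, and $1256$. Stack a vertex on each of these three. The closed neighborhoods of the three new vertices have no common vertex, so two of the nine vertices are needed to dominate them.

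Take $N$ disjoint copies of this sphere. Join consecutive copies by the tubes $X(\varphi,\psi)-\{\varphi,\psi\}$, as in Lemma~\ref{L:embed}, removing only facets that were not stacked. The result is a sphere, and the neighborhoods of the stacked vertices are unchanged. So every dominating set contains at least two vertices from each copy.
\end{proof}

\end{document}
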